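\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,graphicx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ds}{d_{\star}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\out}{\mathit{out}}

\begin{document}
\title{Optimal Connectivity Oracles\\ for Any Fixed Number of Vertex Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every fixed $\ds$, an undirected graph with $n$ vertices and $m$ edges can be processed deterministically in $O(n+m)$ time into a data structure of size $O(n)$ that answers connectivity queries under up to $\ds$ vertex failures in constant time. This was known for $\ds\leq 3$ [Kosinas, ICALP'25]. Moreover, all the hidden constants can be made polynomial in $\ds$. Our main oracle is built in $O(m+\ds^{4+\epsilon}n)$ time, occupies $O(\ds^2n)$ space, processes $d\leq\ds$ failures in $O(d^{3.5}\log d)$ time, and then answers each query in $O(d)$ time. A second oracle, built in $\ds^{O(\ds^2)}n+O(m)$ time, has update time $O(d^2)$ and query time $O(d)$. The main tool is a self-reduction that shrinks the graph by a power of $\log n$ without increasing the number of failures.
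\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem definition}
A \emph{vertex-failure connectivity oracle} preprocesses a simple undirected graph $G$, with $n$ vertices and $m$ edges, together with a bound $\ds\leq n$. An \emph{update} gives it a set $F$ of $d\leq\ds$ failed vertices, which replaces the previous such set. A \emph{query} gives it two vertices $x,y\notin F$ and asks whether they are connected in $G\setminus F$.

For constant $\ds$, the best one can hope for is $O(n+m)$ preprocessing time, $O(n)$ space, and constant time per operation. Kosinas~\cite{Kos25} reached these bounds for $\ds=3$, by a detailed case analysis on a DFS tree, and suggested that optimal oracles may exist for more failures. We prove that they exist for every $\ds$, and with polynomial dependence on $\ds$.

We work on the word RAM with multiplication, and measure space in words. In asymptotic bounds, $d$ and $\ds$ are understood to be at least $2$.

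\subsection{Our contribution}

\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$ there is a deterministic vertex-failure connectivity oracle with $O(m+\ds^{4+\epsilon}n)$ preprocessing time, $O(\ds^2n)$ space, $O(d^{3.5}\log d)$ update time and $O(d)$ query time. If $\ds\leq\log^{1/5}n$, the preprocessing time is $O(m+\ds^3n)$.
\end{theorem}

\begin{corollary}\label{cor:fixed}
For every fixed $\ds$ there is a deterministic oracle with $O(n+m)$ preprocessing time, $O(n)$ space, and $O(1)$ update and query time.
\end{corollary}

Li et al.~\cite{LLPSW26} name $O(d^2)$ update time and $O(d)$ query time as the ideal bounds for an oracle whose operations do not depend on $n$. We attain both within the preprocessing time that their own oracles allow.

\begin{theorem}\label{thm:fast}
There is a deterministic vertex-failure connectivity oracle with $\ds^{O(\ds^2)}n+O(m)$ preprocessing time, $\ds^{O(\ds^2)}n$ space, $O(d^2)$ update time and $O(d)$ query time.
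\end{theorem}

Words have $\Theta(\log n)$ bits in Theorem~\ref{thm:main}. In Theorem~\ref{thm:fast} they have $\Theta(\log n+\ds^2\log\ds)$ bits, so that a word can hold an address.

We can also count components. For this task, \cite{Kos25} gives query time $O(\log n)$ when $\ds=3$, and $O((d^4+2^dd^2)\log n)$ in general.

\begin{corollary}\label{cor:count}
With $O(\ds n)$ additional space and expected preprocessing time, the oracle of Theorem~\ref{thm:main} reports the number of connected components of $G\setminus F$ in $O(2^d)$ worst-case time.
\end{corollary}

One question remains open: we do not obtain the $O(d^2)$ update time of Theorem~\ref{thm:fast} together with the polynomial preprocessing of Theorem~\ref{thm:main}. We do not claim that the exponents in the preprocessing, space and update bounds of Theorem~\ref{thm:main} are optimal.

\subsection{Previous work}
Table~\ref{table:bounds} lists the closest results. The line of work started by Duan and Pettie~\cite{DP20} and continued in \cite{LS22,Kos23,LW24,BFSW26} has polynomial dependence on $\ds$, but its update times grow with $n$. Among these, the oracle of Bhattacharya et al.~\cite{BFSW26} remains faster than Theorem~\ref{thm:main} once $d$ exceeds a sufficiently large power of $\log n$. Under standard conjectures, an oracle with polynomial preprocessing cannot have update time $d^{2-\Omega(1)}$ along with $O(d)$ query time~\cite{LS22}, and the query time $O(d)$ is essentially optimal~\cite{HKNS15}.

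Update times independent of $n$ were obtained in \cite{BS19,PSSTV22} and, with near-linear resources for constant $\ds$, by Li et al.~\cite{LLPSW26}. For constant $\ds$, the oracles of Li et al.\ need $O(n\log^2n+m)$ preprocessing time and slightly superlinear space. In general their preprocessing time is exponential in $\ds$. Theorem~\ref{thm:main} improves on their first oracle in all four measures. It improves on their second oracle in the first three measures, with the same query time. Li et al.\ also give a vertex-cut oracle with query time $O(\ds^4+2^{\ds}\ds^2)$; see \cite{JPP25} for more on that problem.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\resizebox{\textwidth}{!}{
\begin{tabular}{|l|c|c|c|c|}
\hline
& Preprocessing & Space & Update & Query\\ \hline\hline
Kosinas \cite{Kos25}, $\ds\leq3$ & $O(m+n)$ & $O(n)$ & $O(1)$ & $O(1)$\\ \hline
Kosinas \cite{Kos23} & $O(\ds m\log n)$ & $O(\ds m\log n)$ & $O(d^4\log n)$ & $O(d)$\\ \hline
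Long, Saranurak \cite{LS22} & $m^{1+o(1)}+\widetilde O(\ds m)$ & $O(m\log^*n)$ & $d^2n^{o(1)}$ & $O(d)$\\ \hline
Bhattacharya et al.\ \cite{BFSW26} & $O(\ds m\log^3n)$ & $O(m\log^3n)$ & $\widetilde O(d^2)$ & $O(d)$\\ \hline
van den Brand, Saranurak \cite{BS19} & $O(n^\omega)$ & $O(n^2)$ & $O(d^\omega)$ & $O(d^2)$\\ \hline
Pilipczuk et al.\ \cite{PSSTV22} & $2^{2^{O(\ds)}}mn^2$ & $2^{2^{O(\ds)}}n$ & $2^{2^{O(\ds)}}$ & $2^{2^{O(\ds)}}$\\ \hline
Li et al.\ \cite{LLPSW26} & $\ds^{O(\ds^2)}n+O(m)+\widetilde O(\ds^6n)$ & $O(\ds^2n\alpha_c(n))$ & $O(d^4)$ & $O(d^3)$\\ \hline
Li et al.\ \cite{LLPSW26} & $\ds^{O(\ds^2)}n+O(m)+\widetilde O(\ds^6n)$ & $2^{O(\ds^2)}n+O(\ds^2n\alpha_c(n))$ & $O(d^6)$ & $O(d)$\\ \hline\hline
\textbf{Theorem~\ref{thm:main}} & $O(m+\ds^{4+\epsilon}n)$ & $O(\ds^2n)$ & $O(d^{3.5}\log d)$ & $O(d)$\\ \hline
\textbf{Theorem~\ref{thm:fast}} & $\ds^{O(\ds^2)}n+O(m)$ & $\ds^{O(\ds^2)}n$ & $O(d^2)$ & $O(d)$\\ \hline
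\end{tabular}}
\caption{Connectivity oracles under vertex failures. All are deterministic except \cite{BS19}. The symbol $\widetilde O$ hides factors polylogarithmic in $n$, and $\alpha_c$ is a fixed level of the inverse Ackermann hierarchy.}\label{table:bounds}
\end{table}

\subsection{Related work}
Several of our ingredients come from earlier papers. Internal components, hanging subtrees and lists of low points are due to Kosinas~\cite{Kos23}. Section~\ref{sec:fast} follows the plan of Pilipczuk et al.~\cite{PSSTV22}, as refined by Li et al.~\cite{LLPSW26}: mark a few nodes of an unbreakable tree decomposition, summarize the rest by torsos, and search locally in the marked bags. We use Korhonen's algorithm~\cite{Kor25} for the decomposition. The new parts there are a relaxed torso that local searches can compute, and the tabulation of the searches.

The greedy clusters of Section~\ref{sec:shrink} resemble the patch sets of \cite{LLPSW26}. Alternating contraction with sparsification appears in \cite{Kor25}, and shrinking an instance before running a parameterized algorithm appears in \cite{KLS26}. Joining a few vertices of a neighborhood to all the others is a device from \cite{DP20,LW24}. Table lookup on small pieces is classical~\cite{GT85}.

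\subsection{Organization}
Section~\ref{sec:framework} extends the DFS-based framework to graphs that are partitioned into clusters. Section~\ref{sec:fast} proves Theorem~\ref{thm:fast}. Section~\ref{sec:shrink} gives the self-reduction. Section~\ref{sec:range} gives an oracle that performs $O(d^3)$ range queries per update, in place of the $O(d^4)$ of \cite{Kos23}. Section~\ref{sec:final} combines the three and proves Theorem~\ref{thm:main}.

\section{The DFS-based framework on clusters}\label{sec:framework}

\subsection{Basic definitions and tools}\label{sec:tools}
In a rooted tree $T$, the parent of $v$ is $p(v)$ and the subtree of $v$ is $T(v)$. Every node is its own ancestor and descendant. After linear preprocessing we can, in constant time, test ancestry, and find nearest common ancestors, level ancestors, and the child of a node in the direction of a given descendant~\cite{BF00,BF04}. A vertex is \emph{alive} if it is not in $F$. We use the following deterministic results.

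\begin{enumerate}[label=(T\arabic*)]
\item\label{t:ni} In $O(n+m)$ time one can find a spanning subgraph with at most $(k+1)n$ edges that has the same components as the given simple graph after the removal of any at most $k$ vertices~\cite{NI92}. We call it a \emph{certificate}.
\item\label{t:fusion} A set of $s$ integers can be kept in $O(s)$ space with insertion, rank and select in $O(1+\log s/\log w)$ time, where $w$ is the word length~\cite{PT14}.
\item\label{t:dict} A static dictionary on $s$ keys, with $O(s)$ space and constant lookup time, can be built in $O(s\log s)$ time~\cite{HMP01}.
\item\label{t:range} Given $N$ points on the $N\times N$ grid, a \emph{range predecessor} query asks for the highest point in an axis-parallel rectangle. In $O(N\sqrt{\log N})$ time one can build either (a) a structure of size $O(N)$ with query time $O(\log^\delta N)$, for any fixed $\delta>0$~\cite{BP16}, or (b) a structure of size $O(N\log\log N)$ with query time $O(\log\log N)$~\cite{GHN20}.
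\item\label{t:lean} In $k^{O(k^2)}n+O(m)$ time one can find a tree decomposition in which adjacent bags share at most $k$ vertices and the following holds: for every bag and every $F$ with $|F|\leq k$, at most one component of $G\setminus F$ contains more than $k$ vertices of the bag~\cite{Kor25}. (A $(k+1)$-lean decomposition has these properties.)
\end{enumerate}

We add to the input graph a vertex that is adjacent to all others and fails in every update. Thus we may assume that $G$ is connected. We build a separate oracle for each $k=2,4,8,\dots$, up to the first $k\geq\ds+1$, and send each update to the smallest $k$ that can handle it. Each of these oracles is built on a certificate for its value of $k$, which we compute from the certificate for $2k$. All costs sum geometrically. So it suffices to treat \emph{a connected graph with $m\leq(k+1)n$ and at most $k$ failures, where $k\geq2$}.

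Our queries will return a name for the component of a given vertex. A \emph{partition query} consists of disjoint vertex sets $F,W$, each of size at most $k$, and asks for the partition of $W$ induced by the components of $G\setminus F$. An oracle with $O(k)$ query time answers it with one update and $O(k^2)$ further time. The case $F=\emptyset$ is trivial, and we ignore it.

\subsection{Internal components, hanging subtrees and homes}\label{sec:homes}
Let $V(G)$ be partitioned into \emph{clusters}, each inducing a connected subgraph. Let $H$ be the simple graph obtained by contracting the clusters. We call its vertices \emph{nodes} and identify them with the clusters. Let $T$ be a DFS tree of $H$ with root $r$. Adjacent nodes of $H$ are related as ancestor and descendant in $T$. Number the vertices of $G$ cluster by cluster, with the clusters in preorder.

For a node $c$, let $V_c$ be the union of the clusters in $T(c)$. Let $N(c)$ be the set of vertices outside $V_c$ that have a neighbor in $V_c$. They all lie in proper ancestors of $c$. We store two sorted lists:
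\begin{itemize}
\item $L(c)$ consists of the $k+1$ smallest vertices of $N(c)$;
\item $L^+(c)$ consists of the smallest vertex of $N(c)$ in each of the first $k+1$ clusters that meet $N(c)$.
\end{itemize}
A list is shorter if there are not enough candidates. Each list of $c$ is obtained by merging the corresponding lists of its children with the sorted neighbors of the cluster $c$, discarding the vertices in $V_c$. So all lists are computed in $O(m+k|V(H)|)$ time.

Given $F$, call a node \emph{touched} if it meets $F$, and let $F_H$ be the set of touched nodes. A component of $T\setminus F_H$ is an \emph{internal component} if its root is an ancestor of a touched node. Otherwise it is a \emph{hanging subtree}, and it equals $T(c)$ for a child $c$ of a touched node. Every internal component contains the parent of a touched node, so there are at most $k$ of them. Every untouched proper ancestor of the root of a hanging subtree lies in an internal component.

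Let $Q$ consist of the touched nodes and the roots of the internal components. Then $r\in Q$ and $|Q|\leq2k$. We compute $Q$, sorted in preorder, in $O(k^2)$ time by examining all pairs of touched nodes. We mark the members of $Q$ and of $F$. An untouched node $u$ is located by the following rule.
\begin{quote}
$(*)$ Let $q$ be the deepest ancestor of $u$ in $Q$. If $q$ is untouched, then $u$ is in the internal component rooted at $q$. Otherwise, $u$ is in the hanging subtree rooted at the child of $q$ in the direction of $u$.
\end{quote}

\begin{definition}\label{def:home}
\normalfont
The \emph{sites} are the internal components and the alive vertices of the touched clusters. The \emph{home} $h(z)$ of an alive vertex $z$ is defined as follows. If $z$ is in a touched cluster, then $h(z)=z$. If its cluster is in an internal component $C$, then $h(z)=C$. If its cluster is in a hanging subtree $T(c)$, we use the first case that applies:
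\begin{enumerate}[label=(\roman*)]
\item if $L^+(c)$ has an entry in an untouched cluster, then $h(z)$ is the internal component of the first such entry;
\item if $L(c)$ has an alive entry, then $h(z)$ is the first such entry;
\item otherwise $T(c)$ is \emph{isolated}, and $h(z)=c$.
\end{enumerate}
\end{definition}

At most $k$ clusters are touched, so case (i) applies whenever $N(c)$ meets an untouched cluster. Hence the home in case (ii) is a site. In case (iii) we have $L(c)\subseteq F$, so $L(c)=N(c)$ and $V_c$ is a component of $G\setminus F$. By $(*)$, a home is computed in $O(k)$ time.

The \emph{connectivity graph} $R$ has the sites as vertices. It has an edge $h(x)h(y)$ for every edge $xy$ of $G\setminus F$ that is not inside an isolated subtree.

\begin{lemma}\label{lem:homes}
Once every site is labeled with its component in $R$, we can name the component of any vertex of $G\setminus F$ in $O(k)$ time.
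\end{lemma}
\begin{proof}
The clusters of an internal component, or of a hanging subtree, together induce a connected subgraph of $G\setminus F$. In cases (i) and (ii), the chosen entry is alive and adjacent to $V_c$. So vertices with the same home are connected in $G\setminus F$, and identifying them preserves connectivity. The result of this identification is $R$, plus one isolated vertex for each isolated subtree. We return the label of $h(z)$, or $h(z)$ itself in case (iii).
\end{proof}

If all clusters are singletons, then $H=G$, $L^+=L$, and the sites are just the internal components. This is the setting of \cite{Kos23}, and we call it the \emph{singleton framework}.

\subsection{Computing the number of connected components}
\begin{proof}[Proof of Corollary~\ref{cor:count}, assuming Theorem~\ref{thm:main}]
We set up the singleton framework. As in \cite{Kos25}, the answer is the number of components of $R$ plus the number of isolated subtrees. The first number is found with one partition query on the roots of the internal components.

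For the second number, we store the sorted lists $L(c)$, for $c\neq r$, in a trie with multiplicities. The edges of the trie are kept in a perfect hash table~\cite{FKS84}. This takes $O(kn)$ space and expected time. We traverse the part of the trie that uses only vertices of $F$, with at most one probe per subset of $F$. This counts the vertices $c\neq r$ with $L(c)\subseteq F$, that is, with $N(c)\subseteq F$. Such a $c$ has a failed parent, so it is either the root of an isolated subtree or a member of $Q$. We find and subtract the latter in $O(k^2)$ time. The total time is $O(2^d+d^{3.5}\log d)=O(2^d)$.
\end{proof}

\section{Designing an oracle with $O(k^2)$ update time}\label{sec:fast}

\begin{proposition}\label{prop:partition}
After $k^{O(k^2)}n+O(m)$ preprocessing time, partition queries can be answered in $O(k^2)$ time.
\end{proposition}

Theorem~\ref{thm:fast} follows. We use the singleton framework, ask one partition query for the roots of the internal components, and apply Lemma~\ref{lem:homes}. The rest of this section proves the proposition.

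\subsection{Regions and their stand-ins}
Pass to a certificate, and let $\cT$ be a rooted decomposition as in \ref{t:lean}, with bags $\beta(t)$. Its total size is $k^{O(k^2)}n$. Put $\sigma(t)=\beta(t)\cap\beta(p(t))$, and $\sigma(t)=\emptyset$ at the root. Let $\tp(v)$ be the highest node whose bag contains $v$. We \emph{assign} every edge of $G$ to the highest node whose bag contains both its ends.

A \emph{region} is either a set $\cT(s)$, with \emph{boundary} $\sigma(s)$, or a set $\cT(s)\setminus\cT(s')$, where $s'$ is a proper descendant of $s$, with boundary $\sigma(s)\cup\sigma(s')$. A vertex that occurs in bags both inside and outside a region is on its boundary. We say that $F$ \emph{spares} a region $D$ if $\tp(f)\notin D$ for all $f\in F$.

\begin{definition}
\normalfont
A \emph{stand-in} for a region $D$ is a simple graph on its boundary with two properties.
\begin{enumerate}
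\item[(C)] Two boundary vertices are adjacent whenever $G$ has a path between them whose edges are assigned to $D$ and whose inner vertices avoid the boundary.
\item[(S)] If $u$ and $v$ are adjacent, then they are connected in $G\setminus F$ for every $F$ of size at most $k$ that spares $D$ and avoids $u$ and $v$.
\end{enumerate}
\end{definition}

Unlike a torso edge, an edge of a stand-in need not correspond to a path inside $D$.

\subsection{Local searches in a bag}
Suppose that we have a stand-in for $\cT(c)$, for every child $c$ of $t$. Let $B_t$ be the multigraph on $\beta(t)$ formed by the edges assigned to $t$ and the edges of these stand-ins. An edge of the stand-in for $\cT(c)$ is \emph{owned} by $c$. An \emph{obstacle} is a vertex of $\beta(t)$ or a child of $t$. For a set $O$ of at most $3k$ obstacles, $B_t\setminus O$ is obtained by deleting the vertices in $O$ and the edges owned by the children in $O$. We keep at most $3k+1$ parallel edges between any two vertices, which does not change the components of any $B_t\setminus O$.

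For $v\in\beta(t)$ we define the \emph{outcome} $\out(v,O)$. It is $\bot$ if $v\in O$. It is a symbol $\infty_t$ if the component of $v$ in $B_t\setminus O$ has more than $k$ vertices. Otherwise it is the smallest vertex of that component.

We compute the outcome by a BFS from $v$ that stops once it has found $k+1$ vertices. This takes $k^{O(1)}$ time. Indeed, each adjacency list has only $O(k^2)$ entries that are owned by an obstacle, lead to an obstacle, or lead to a vertex already found.

\begin{lemma}\label{lem:outcome}
Let $u,v\in\beta(t)\setminus O$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $G$ has a $u$--$v$ path with no vertex in $O$, whose edges are assigned to $t$ or to subtrees of children not in $O$. Then $\out(u,O)=\out(v,O)$.
\item Suppose that $|F|\leq k$, that $F\cap\beta(t)\subseteq O$, and that $F$ spares $\cT(c)$ for every child $c\notin O$. If $\out(u,O)=\out(v,O)$, then $u$ and $v$ are connected in $G\setminus F$.
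\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cut the path at its vertices in $\beta(t)$. A piece with one edge is an edge assigned to $t$. A longer piece has all its edges assigned to one subtree $\cT(c)$, with $c\notin O$, and has its ends in $\sigma(c)$. By (C), it gives an edge owned by $c$. So $u$ and $v$ are connected in $B_t\setminus O$.

(b) By (S), every component of $B_t\setminus O$ lies within a component of $G\setminus F$. By \ref{t:lean}, all those with more than $k$ vertices lie within the same one.
\end{proof}

We now construct, bottom-up, a stand-in for every region $D$ of the form $\cT(t)$ or $\cT(t)\setminus\cT(c)$ with $c$ a child of $t$. Let $S$ be the boundary of $D$. For distinct $u,v\in S$, let $O$ consist of $S\setminus\{u,v\}$ and, in the second case, of $c$. We make $u$ and $v$ adjacent exactly when $\out(u,O)=\out(v,O)$. Property (C) follows from Lemma~\ref{lem:outcome}(a). Property (S) follows from Lemma~\ref{lem:outcome}(b), because a set $F$ that spares $D$ meets $\beta(t)$ only in $\sigma(t)\subseteq S$. The time is $k^{O(1)}$ per region.

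The \emph{ports} of $t$ are the set $\sigma(t)$, the sets $\sigma(c)$ for the children $c$ of $t$, and the singletons $\{v\}$ with $\tp(v)=t$.

\begin{lemma}\label{lem:port}
A port $S$ of $t$ can be preprocessed in $k^{O(k^2)}$ time so that, given a set $O$ of at most $3k$ obstacles, the outcomes $\out(v,O)$ of all $v\in S$ are found in $O(k)$ time in total.
\end{lemma}
\begin{proof}
Fix $v\in S$. For an obstacle set $O'$, let $Z(O')$ consist of the vertices found by the truncated BFS from $v$ in $B_t\setminus O'$ and the owners of the edges of its search tree. Put $Z(O')=\emptyset$ if $v\in O'$. Then $|Z(O')|\leq2k+1$ and $Z(O')\cap O'=\emptyset$.

Start from $O'=\emptyset$ and, while $|O'|<3k$, branch over all ways of adding one element of $Z(O')$ to $O'$. Let $U$ be the union of all the sets $Z(O')$ encountered, over all $v\in S$. It has size $k^{O(k)}$.

We claim that $\out(v,O)=\out(v,O\cap U)$. Follow a branch that always adds an element of $Z(O')\cap O$, until there is none. The final set satisfies $O'\subseteq O\cap U$ and $Z(O')\cap O=\emptyset$. If $v\in O'$, both outcomes are $\bot$. Otherwise, the search tree for $O'$ survives in $B_t\setminus O''$ whenever $O'\subseteq O''\subseteq O$. So a component with more than $k$ vertices keeps more than $k$ vertices, and a smaller component stays the same. This proves the claim.

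We store $U$ in a dictionary \ref{t:dict}, and tabulate the outcomes of $S$ for every sequence of at most $3k$ elements of $U$. There are $k^{O(k^2)}$ such sequences. A query computes $O\cap U$ by dictionary lookups and reads one table entry.
\end{proof}

\subsection{Stand-ins for long paths}
The \emph{code} of a stand-in for $\cT(s)\setminus\cT(s')$ records the lengths of the sorted lists $\sigma(s)$ and $\sigma(s')$, which of their entries coincide, and which are adjacent. It has $\ell=O(k^2)$ bits.

\begin{lemma}\label{lem:path}
After $2^{O(k^2)}|\cT|$ preprocessing time, the code of a stand-in for any region $\cT(s)\setminus\cT(s')$ can be found in constant time.
\end{lemma}
\begin{proof}
First we compose stand-ins for $\cT(s)\setminus\cT(s')$ and $\cT(s')\setminus\cT(s'')$. Join two vertices of $\sigma(s)\cup\sigma(s'')$ if the union of the two stand-ins has a path between them with no inner vertex in $\sigma(s)\cup\sigma(s'')$. The result is a stand-in for $\cT(s)\setminus\cT(s'')$. For (C), cut a path of $G$ at its vertices in $\sigma(s')$; each piece lies in one of the two regions. For (S), the inner vertices used lie in $\sigma(s')\setminus\sigma(s)$, so their top nodes are in the region and they are alive. Since $\sigma(s)\cap\sigma(s'')\subseteq\sigma(s')$, the new code depends only on the two old codes. We tabulate this operation.

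Label each tree edge $(t,c)$ with the code for $\cT(t)\setminus\cT(c)$. We must compose the labels along a vertical path, and any bracketing gives a stand-in. Let $N=|\cT|$ and $g=\max\{1,\lfloor\log N/(2\ell)\rfloor\}$. Each node stores the labels of the $g$ edges above it, packed into $O(1)$ words. We tabulate the composition of every string of at most $g$ labels; there are $O(\sqrt N+2^\ell)$ such strings. This handles all paths with at most $g$ edges.

Choose a residue modulo $g$ that is the depth residue of at most $N/g$ nodes. These nodes form a forest whose edges represent paths of length $g$. Take a centroid decomposition of this forest. For each centroid, store the composed code between it and each of its ancestors and descendants in its piece. This takes $O((N/g)\log N)=O(N\ell)$ compositions. A vertical path of the forest is split into at most two stored paths by the nearest common ancestor of its ends in the centroid tree. Finally, a vertical path of $\cT$ consists of at most one such path and at most two paths with at most $g$ edges.
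\end{proof}

We also tabulate, for every code and every set of failed entries, a spanning forest of what remains of the stand-in.

\subsection{Answering a partition query}
Given $F$ and $W$, mark the root of $\cT$ and the nodes $\tp(v)$ for $v\in F\cup W$, and close the marked set under nearest common ancestors. This gives $O(k)$ marked nodes in $O(k^2)$ time.

A child $s$ of a marked node is \emph{affected} if $\cT(s)$ contains a marked node. In that case $\cT(s)$ has a unique highest marked node $s'$. If $s'\neq s$, we call $\cT(s)\setminus\cT(s')$ a \emph{gap}. There are at most $2k$ affected children at each marked node, and $O(k)$ in total. For marked $t$, let $D_t$ consist of $t$ and the subtrees of its unaffected children. The sets $D_t$ and the gaps partition $\cT$. The set $F$ spares every gap and the subtree of every unaffected child.

Let $O_t$ consist of $F\cap\beta(t)$ and the affected children of $t$. The \emph{active} ports of $t$ are $\sigma(t)$, the sets $\sigma(s)$ for its affected children $s$, and the sets $\{w\}$ with $w\in W$ and $\tp(w)=t$. We build a graph $A$ with the following edges:
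\begin{itemize}
\item for each marked $t$ and each alive $v$ in an active port of $t$, the edge between $v$ and $\out(v,O_t)$;
\item for each gap, a spanning forest of its stand-in minus $F$.
\end{itemize}
There are $O(k)$ active ports and gaps, and each costs $O(k)$ time by Lemmas~\ref{lem:port} and~\ref{lem:path}. (There is no need to compute $F\cap\beta(t)$: we look up all of $F$ in the dictionary of the port.) So $A$ and its components are computed in $O(k^2)$ time.

By Lemma~\ref{lem:outcome}(b) and (S), vertices of $G$ that are connected in $A$ are connected in $G\setminus F$. Conversely, take a path of $G\setminus F$ between two vertices of $W$. Cut it into maximal subpaths whose edges are assigned to a single set $D_t$ or a single gap. An end of such a subpath either has $t$ as its top node and belongs to $W$, or also occurs in a bag outside that part. Hence the ends of a subpath in $D_t$ lie in active ports of $t$, and they have the same outcome by Lemma~\ref{lem:outcome}(a). The ends of a subpath in a gap lie on its boundary, and they are connected in the stand-in minus $F$ by (C). In both cases they are connected in $A$. This proves Proposition~\ref{prop:partition}.\qed

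\section{Shrinking the graph}\label{sec:shrink}
In this section $n$ is the number of vertices of the original input, and it is sufficiently large. We fix a constant $\gamma<1/4$, assume $2\leq k\leq\log^\gamma n$, and put $b=\lfloor\log^{3/4}n\rfloor$. Then $kb\log\log n=o(\log n)$. So any polynomial-time function of $O(kb\log\log n)$ bits, with output of the same size, can be tabulated in $n^{o(1)}$ time and then evaluated in constant time. We use a constant number of such tables, which depend only on $n$ and $k$.

\begin{proposition}\label{prop:shrink}
Let $G$ be a connected simple graph with at most $n$ vertices and $m>b$ edges. In $O(k^2m)$ time we can build a connected simple graph $G'$, with at most $n$ vertices and $O(k^3m/b)$ edges, and a data structure of size $O(km)$, such that:
\begin{enumerate}[label=(\arabic*)]
\item an update of $G$ takes one partition query on $G'$ and $O(k^3)$ further time;
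\item after an update, the component of any alive vertex is named in $O(k)$ time.
\end{enumerate}
With $O(km\log n)$ additional preprocessing time and space, the $O(k^3)$ in (1) becomes $O(k^2)$.
\end{proposition}

\subsection{The clusters and the graph $G'$}
Let $\vol(X)$ be the sum of the degrees of the vertices in $X$. Every vertex of degree more than $b/2$ becomes a singleton cluster. Then we repeatedly start a new cluster at an unassigned vertex, and add unassigned neighbors one at a time, until its volume exceeds $b/2$ or it has no unassigned neighbor. This takes linear time. Every cluster with at least two vertices has volume at most $b$.

Let $U$ be the set of clusters of volume more than $b/2$, and let $I$ be the set of the others. Then $|U|\leq4m/b$. A cluster of $I$ has no neighbor in a later cluster, so $I$ is independent in the contracted graph $H$. Since $m>b$, the graph $H$ has at least two nodes, and so every node of $I$ has a neighbor in $U$.

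\begin{lemma}\label{lem:select}
In $O(k^2m)$ time we can find $I'\subseteq I$ with $|I'|\leq(k+1)^2|U|$ such that, for every set $F_H$ of at most $k$ nodes, two nodes of $U\setminus F_H$ are connected in $H\setminus F_H$ if and only if they are connected in $H[U\cup I']\setminus F_H$.
\end{lemma}
\begin{proof}
For each $z\in I$, designate $k+1$ of its neighbors as \emph{hubs}, or all of them if it has fewer. We perform $k+1$ rounds. In each round we form a graph $J$ on $U$. For every $z\in I$ not yet selected, we join each hub of $z$ to each other neighbor of $z$ by an edge labeled $z$. We keep one copy of each parallel edge, compute a certificate of $J$, and select the labels of its edges. A round takes $O(km)$ time and selects at most $(k+1)|U|$ nodes. Let $I'$ be the set of all selected nodes.

Given $F_H$, some round selects no node of $F_H$. Let $J$ be the graph of that round. It suffices to reconnect two untouched neighbors $u,u'$ of a node $z\in I\setminus I'$. Some hub of $z$ is untouched: either $u$ is a hub, or there are $k+1$ hubs. So $u$ and $u'$ are connected in $J\setminus F_H$, and hence in the certificate of $J$ minus $F_H$. Every edge of this certificate corresponds to a path of length two through an untouched node of $I'$.
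\end{proof}

Let $G'$ be a certificate of $H[U\cup I']$. It is connected and has $O(k^3m/b)$ edges. We set up the framework of Section~\ref{sec:homes} for our clusters. By Lemma~\ref{lem:homes}, it remains to label the sites with their components in $R$.

\subsection{Two kinds of edges between sites}
Let $R'$ be the graph on the sites with the following edges.
\begin{enumerate}[label=(\Alph*)]
\item A spanning forest of the equivalence relation ``connected in $H\setminus F_H$'' on the internal components.
\item The edge $x\,h(z)$, for every edge $xz$ of $G\setminus F$ with $x$ in a touched cluster.
\end{enumerate}

\begin{lemma}
The graphs $R$ and $R'$ have the same components.
\end{lemma}
\begin{proof}
Every edge of $R'$ joins sites that are connected in $G\setminus F$, and hence in $R$. Conversely, consider an edge $xy$ of $G\setminus F$. If one of its ends is in a touched cluster, it gives an edge of type (B). Otherwise both clusters lie in one component $K$ of $H\setminus F_H$. Distinct hanging subtrees are not adjacent. So either $K$ is a single hanging subtree and $h(x)=h(y)$, or every hanging subtree in $K$ is adjacent to an internal component. In the latter case, Definition~\ref{def:home}(i) applies to all hanging subtrees in $K$. Then $h(x)$ and $h(y)$ are internal components in $K$, and they are connected by edges of type (A).
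\end{proof}

To find the edges of type (A), we choose a representative in $U$ for each internal component. We take its root if that is in $U$. Otherwise we take an untouched neighbor of the root, found by scanning at most $k+1$ neighbors. If there is none, the root is an isolated node of $H\setminus F_H$ and needs no representative. By Lemma~\ref{lem:select}, one partition query on $G'$, with failed set $F_H\cap V(G')$, gives the required relation. The other work takes $O(k^2)$ time.

We give the sites short \emph{names}. Number the members of $Q$ in preorder. An internal component is named by the number of its root. A vertex of a touched cluster is named by the number of that cluster and its index within the cluster. Names have $O(\log\log n)$ bits. A touched cluster with an alive vertex has volume at most $b$. So $R'$ has $O(kb)$ vertices and edges, and it is described by $O(kb\log\log n)$ bits. One table lookup returns a word with the labels of all sites. It remains to produce the edges of type (B) in this packed form.

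\subsection{Finding the homes of all neighbors of a cluster}
The neighbors of a touched cluster may lie in up to $b$ hanging subtrees, and we cannot afford to visit them all. We handle all but $k$ of these subtrees by one table lookup.

Let $S$ be a set of at most $\log^{O(1)}n$ nodes. Store the entry and exit times of its members, in the DFS of $H$, in a structure \ref{t:fusion}. The \emph{position} of a node $q$ relative to $S$ consists of the ranks of its entry and exit times in this set, and a bit telling whether $q\in S$. It has $O(\log\log n)$ bits and is computed in constant time. The positions of $q$ and of a node $s\in S$ determine whether they are equal, and whether either is an ancestor of the other.

\begin{lemma}\label{lem:local}
A cluster $X$ with at least two vertices can be preprocessed in $O(k\cdot\vol(X))$ time so that, whenever it is touched, the packed list of the edges of type (B) with $x\in X$ is found in $O(k^2)$ time.
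\end{lemma}
\begin{proof}
Let $P$ consist of $X$ and its neighbors in $H$. Call a node \emph{branching} if at least two of its children have descendants in $P$, and call those children \emph{keys}. There are at most $2|P|$ keys. To find them, take each pair of unrelated nodes that are consecutive in the preorder of $P$, and take the two children of their nearest common ancestor that lead to them.

Let $S$ consist of $P$, the keys, the parents of the keys, and the clusters of all entries of $L(c)$ and $L^+(c)$ for the keys $c$. Then $|S|=O(k\cdot\vol(X))$. We build structures \ref{t:fusion} for $S$ and for $P$. We describe a node of $S$ by its position relative to $S$, and a vertex by the position of its cluster and its index in that cluster. In this notation we write down $X$, the edges incident to $X$, and every key with its parent and its two lists. This string is the \emph{shape} of $X$. It has $O(kb\log\log n)$ bits.

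Now let $F$ be given. For each touched node $Y$, find the first node of $P$ after $Y$ in preorder. If it is a descendant of $Y$, let $e(Y)$ be the child of $Y$ in its direction. If $e(Y)$ exists and is not in $Q$, then it is the root of a hanging subtree, and we compute the home of that subtree in $O(k)$ time. The \emph{view} of $X$ consists of:
\begin{itemize}
\item for each $q\in Q$, in preorder, its position relative to $S$ and whether it is touched;
\item the names of the failed vertices;
\item for each touched $Y$, the name of the home computed for $e(Y)$, if that home is a site.
\end{itemize}
The view has $O(k\log\log n)$ bits and takes $O(k^2)$ time to compute.

We claim that the shape and the view determine the edges of type (B) at $X$. For any $u\in S$, they determine the deepest ancestor $q$ of $u$ in $Q$. So they determine whether $u$ is touched, lies in an internal component, or lies in a hanging subtree. In the first two cases they also tell, for any listed vertex of $u$, whether it is alive and what its home is.

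Consider, finally, a neighbor $z$ of an alive vertex of $X$ whose cluster $u\in P$ lies in a hanging subtree $T(c)$. Here $c$ is the child of $q$ in the direction of $u$, and $T(c)$ is not isolated. If $q$ is branching, then $c$ is the unique key that has parent $q$ and is an ancestor of $u$. The entries of its lists lie in nodes of $S$ that are touched or in internal components, so Definition~\ref{def:home} can be evaluated. If $q$ is not branching, then no key has parent $q$, and $c$ is the only child of $q$ with a descendant in $P$. Thus $c=e(q)$, and the home is written in the view. This proves the claim, and one table lookup gives the required list.
\end{proof}

Applying Lemma~\ref{lem:local} to the at most $k$ touched clusters gives the update time $O(k^3)$. The volumes sum to $2m$, so these structures take $O(km)$ time and space. The next lemma completes the proof of Proposition~\ref{prop:shrink}.

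\begin{lemma}
With $O(km\log n)$ additional time and space, the views of all touched clusters can be computed in $O(k^2)$ time in total.
\end{lemma}
\begin{proof}
Only the homes of the subtrees $T(e(Y))$ took more than $O(k)$ time per cluster. Call a node $c\neq r$ \emph{minor} if $|T(c)|\leq|T(p(c))|/2$. Every node has at most $\log n$ minor ancestors and at most one child that is not minor. In each update we directly compute the homes for the non-minor children of the touched nodes. This takes $O(k^2)$ time, once for all clusters.

For a cluster $X$, let $K$ be the set of minor ancestors of nodes in $P$. Let $S'$ consist of $K$ and the clusters of the entries of $L(c)$ and $L^+(c)$ for $c\in K$. Then $|S'|=O(k\cdot\vol(X)\log n)$. For each $c\in K$ we store its two lists in one word, written with positions relative to $S'$. These words are indexed by the position of $c$. During an update we write down, in $O(k)$ time, the first two items of the view relative to $S'$. A minor node $e(Y)$ belongs to $K$. As for the keys in Lemma~\ref{lem:local}, its home is determined by its stored word and this partial view. So it costs one table lookup.
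\end{proof}

\section{An oracle with $O(k^3)$ range queries per update}\label{sec:range}

\begin{proposition}\label{prop:range}
For a connected graph, put $N=k(m+kn)$. There is an oracle that consists of $O(1)$ range predecessor structures on $O(N)$ points, and of further data computed in $O(N)$ time. If a range predecessor query takes time $\tau$, its update time is $O(k^3(\tau+\log k))$. Its query time is $O(k)$.
\end{proposition}

We use the singleton framework and identify the vertices with their preorder numbers. The idea is to replace paths through hanging subtrees by precomputed links, few of which are spoiled by any given $F$.

\subsection{Links}
For a vertex $y$, let $F_y=\{f\in F\mid y\in L(f)\}$. Then $\sum_y|F_y|\leq k(k+1)$. A pair $(c,y)$, with $y\in L(c)$ alive, is \emph{safe} if $c$ is not an ancestor of any vertex of $F_y$. In particular, it is safe if $T(c)\cap F=\emptyset$.

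\begin{lemma}\label{lem:safe}
If $(c,y)$ is safe, then $c$ is alive and connected to $y$ in $G\setminus F$.
\end{lemma}
\begin{proof}
Let $x\in T(c)$ be a neighbor of $y$, and let $u$ lie on the tree path from $c$ to $x$. Then $y\in N(u)$. Every smaller element of $N(u)$ is an ancestor of $y$, so it belongs to $N(c)$. Hence $y\in L(u)$. If $u$ had failed, it would be a descendant of $c$ in $F_y$.
\end{proof}

A \emph{link} has two \emph{ends} $y,t$ and a \emph{label} $c$ with $y\in L(c)$. We create:
\begin{enumerate}[label=(\arabic*)]
\item a link $(y,c,t)$ for every $y\in L(c)$ and every neighbor $t<c$ of $c$;
\item a link $(y,c,t,c')$ for every child $c'$ of $c$, every $t\in L(c')$, and every $y\in L(c)\setminus L(c')$ with $y<t$.
\end{enumerate}
There are $O(N)$ links. A link is \emph{good} if its ends are alive, $(c,y)$ is safe, and, for type (2), $(c',t)$ is safe as well. By Lemma~\ref{lem:safe}, the ends of a good link are connected in $G\setminus F$.

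\begin{lemma}\label{lem:links}
Two internal components are connected in $R$ if and only if they are connected through edges of $G$ and good links that have both ends in internal components.
\end{lemma}
\begin{proof}
We have just seen the ``if'' direction. For the converse, let $T(c)$ be a hanging subtree and let $z\in N(c)$ be alive. It suffices to connect $z$ by such links to the smallest alive vertex of $N(c)$, which determines the home of $T(c)$.

Let $x_0\in T(c)$ be a neighbor of $z$, and let $x_0,x_1,\dots,x_j=c$ be the tree path. Let $a_i$ be the smallest alive vertex of $N(x_i)$. Then $a_i\in L(x_i)$, and $a_i\leq z$ because $z\in N(x_i)$. So $a_i$ is an alive proper ancestor of $c$. Therefore it lies in an internal component, and it belongs to $N(x_{i'})$ for all $i'\geq i$. In particular $a_{i+1}\leq a_i$. If $a_{i+1}<a_i$, then $a_{i+1}\notin N(x_i)$, so $(a_{i+1},x_{i+1},a_i,x_i)$ is a link. Also $(a_0,x_0,z)$ is a link. All these links are good, since $T(c)\cap F=\emptyset$, and they connect $z$ to $a_j$.
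\end{proof}

\begin{lemma}\label{lem:fewbad}
There are $O(k^3)$ links of type (2) for which $t$ is alive and $(c',t)$ is not safe.
\end{lemma}
\begin{proof}
For such a link, $c'$ is an ancestor of some $f\in F$ with $t\in L(f)$. There are $O(k^2)$ pairs $(f,t)$. We fix one and show that it accounts for at most $2k+1$ links.

Since $y<t$, $t\in L(c')$ and $y\notin L(c')$, we have $y\notin N(c')$. So $c=p(c')$ is the deepest ancestor of $f$ with $y\in N(c)$, and therefore $y$ determines the link. Let $\hat c$ be the highest vertex $c'$ among these links. At most $k+1$ links have $c'=\hat c$. Every other link has $c\in T(\hat c)$ and $y<t<\hat c$, so $y\in N(\hat c)$. As $t\in L(\hat c)$, at most $k$ elements of $N(\hat c)$ are smaller than $t$.
\end{proof}

\subsection{Finding the good links}
\begin{lemma}\label{lem:intervals}
Given vertices $f_1<\dots<f_j$, with $j\geq1$, the vertices that are ancestors of none of them can be partitioned in $O(j)$ time into $O(j)$ sets, each an interval of the preorder or of the postorder.
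\end{lemma}
\begin{proof}
The vertices after $f_j$ form one interval. Put $f_0=0$. A vertex strictly between $f_i$ and $f_{i+1}$ is an ancestor of one of the given vertices exactly when it is an ancestor of $f_{i+1}$. Let $z$ be the highest ancestor of $f_{i+1}$ with $z>f_i$. It is $r$ if $i=0$, and otherwise it is a child of the nearest common ancestor of $f_i$ and $f_{i+1}$. The vertices strictly between $f_i$ and $z$ form a preorder interval with no ancestor of $f_{i+1}$. The remaining wanted vertices are those of $T(z)$ that precede all of $T(f_{i+1})$ in postorder. They form a postorder interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
We sort the links by $y$ and then by the preorder number of $c$. We represent each link by the point (its place in this order, $t$). We do the same with the postorder number of $c$. For each of the two orders we also store the points ($y$, number of $c$), with pointers into the sorted list. They let us convert a vertex $y$ and an interval of labels into an interval of places with $O(1)$ range queries. Finally, we store a point $(x,y)$ for each edge $xy$ of $G$. All coordinates are $O(N)$, so radix sort and prefix counts reduce each point set to rank space in linear time.

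By $(*)$, the internal components together consist of $O(k)$ preorder intervals, which we call \emph{blocks}. One range query for each pair of blocks finds which internal components are joined by edges of $G$.

For the links, we compute the nonempty sets $F_y$, and sort them and their indices $y$, in $O(k^2\log k)$ time. We cut the blocks at the $O(k^2)$ vertices $y$ with $F_y\neq\emptyset$. Each remaining interval of vertices $y$ gives one interval of places, and all its links have $(c,y)$ safe. For each $y$ in a block with $F_y\neq\emptyset$, Lemma~\ref{lem:intervals} gives $O(|F_y|)$ intervals of places that contain exactly the links at $y$ with $(c,y)$ safe. This makes $O(k^2)$ intervals in total. Pairing each with each block for $t$ gives $O(k^3)$ rectangles. Every link with both ends in internal components and with $(c,y)$ safe lies in exactly one rectangle, and the rectangles contain no other links.

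In each rectangle we list links one at a time, until we find a good one or run out. A good one joins the two internal components associated with the rectangle. Testing a link takes one binary search in $F_t$, for a descendant of $c'$. By Lemma~\ref{lem:fewbad}, only $O(k^3)$ listed links fail the test. So the update takes $O(k^3(\tau+\log k))$ time, and it finds the components of $R$ by Lemma~\ref{lem:links}. Queries are answered by Lemma~\ref{lem:homes}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}
We may assume that $\epsilon\leq1/4$ and that $n$ is sufficiently large. Put $\gamma=1/(4+2\epsilon)$, so that $1/5<\gamma<1/4$, and put $\lambda=\log\log n$. By Section~\ref{sec:tools}, we consider a single value of $k$ and a connected graph $G_0$ with at most $(k+1)n$ edges.

\subsection{The case $k>\log^\gamma n$}
We apply Proposition~\ref{prop:range} with structure (a) of \ref{t:range} and $\delta=\gamma/2$. Here $N=O(k^2n)$, which is also the space. The preprocessing time is $O(k^2n\sqrt{\log n})=O(k^{4+\epsilon}n)$. The update time is $O(k^3(\log^{\gamma/2}n+\log k))=O(k^{3.5})$.

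\subsection{The case $k\leq\log^\gamma n$}
We apply Proposition~\ref{prop:shrink} repeatedly, and obtain graphs $G_0,G_1,\dots,G_j$ with $m_0,m_1,\dots,m_j$ edges. Since $b/k^3=\Omega(\log^{3/4-3\gamma}n)$, we have $m_{i+1}\leq m_i/\log^\eta n$ for a constant $\eta>0$. We stop as soon as $m_j$ is at most a threshold chosen below. The threshold is $n^{1-o(1)}$, so $m_i>b$ whenever we shrink.

We use the faster version of Proposition~\ref{prop:shrink} on every level with $m_i\leq(k+1)n/\log n$. This covers all but $O(1)$ levels. Summing geometric series, the levels take $O(k^3n)$ preprocessing time and $O(k^2n)$ space.

A query uses only the structure of $G_0$, and takes $O(k)$ time. An update of $G_i$ makes one partition query on $G_{i+1}$. If $i+1<j$, we answer it by an update of $G_{i+1}$ and $O(k^2)$ further time. There are at most $k$ failures on every level. So an update of $G_0$ costs
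\[
O(k^3+jk^2)\ +\ \text{the time for one partition query on }G_j .
\]

\paragraph{If $k>\lambda^2$,} the threshold is $n/\log^2n$, and so $j=O(1)$. On $G_j$ we use Proposition~\ref{prop:range} with structure (b) of \ref{t:range}. It has $O(k^2n/\log^2n)$ points, so it is built in $O(n)$ time and space. A partition query takes $O(k^3(\lambda+\log k))=O(k^{3.5})$ time.

\paragraph{If $k\leq\lambda^2$,} the threshold is $n/k^{Ck^2}=n^{1-o(1)}$, where the constant $C$ is large enough that Proposition~\ref{prop:partition} preprocesses $G_j$ in $O(n)$ time. A partition query on $G_j$ then takes $O(k^2)$ time. The number of levels is $j=O(1+k^2\log k/\lambda)$. Since $\lambda\geq\sqrt k$, an update takes $O(k^3+k^4\log k/\lambda)=O(k^{3.5}\log k)$ time.

\medskip
In every case the space is $O(k^2n)$, the update time is $O(k^{3.5}\log k)$ and the query time is $O(k)$. The preprocessing time is $O(k^{4+\epsilon}n)$, and it is $O(k^3n)$ when $k\leq\log^\gamma n$. If $\ds\leq\log^{1/5}n$, the latter condition holds for all the values of $k$ that we use. Adding $O(n+m)$ for the first certificate and summing over $k$ proves Theorem~\ref{thm:main}, and with it Corollary~\ref{cor:fixed}.\qed

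\end{document}
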